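\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lam}{\Lambda}

\begin{document}

\title[The four-soliton condition and the parallelogram law]{Hirota's four-soliton condition and the parallelogram law:\\ the bilinear families $L\,(D_x^3+\Lambda)^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi proved that for $n\ge1$ the bilinear equations $L(D_x^3+\Lambda)^{2n+1}f\cdot f=0$, with
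$L$ and $\Lambda$ linear, satisfy the three-soliton condition on their principal component and
violate the four-soliton condition there. This settled a conjecture of G\"urses and Pekcan. We
give a short proof of the full theorem. When four momenta collide in two pairs, the leading term
of the four-soliton condition is the parallelogram law for the lowest homogeneous part of the
bilinear polynomial. That part has degree $2n+2$, and the law requires degree two. The argument
treats all $L$, $\Lambda$ and $n$ together and needs no formula for the four-soliton residual.
It also gives an obstruction to the four-soliton condition for arbitrary even polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Three solitons without four}
In Hirota's method \cite{Hirota1971,Hirota2004}, the existence of multisoliton solutions of
$P(D)f\cdot f=0$ is decided by a sequence of polynomial identities $S_N=0$ in the momenta. The
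first nontrivial one is the three-soliton condition (3SC), on which Hietarinta based his search
for integrable equations \cite{Hietarinta}. It was long expected to imply the later ones.
G\"urses and Pekcan \cite{GP} found that
\begin{equation}\label{eq:GP}
D_x(D_x^3+\alpha_1D_t+\alpha_2D_y)^{2n+1}f\cdot f=0
\end{equation}
satisfies the 3SC for all $n$, while the four-soliton condition (4SC) fails for $n=1,2,3$. They
conjectured that it fails for all $n\ge1$. Shi \cite[Theorem~III]{ShiI} proved this for a larger
class of equations. The purpose of this paper is to give a simpler proof of Shi's theorem.

\subsection{The families and the results}
Let $L\neq0$ and $\Lam$ be complex linear forms in $s\ge2$ Hirota operators, with $\Lam$
linearly independent of $D_x$. We consider
\begin{equation}\label{eq:family}
P=L\,Q^{m},\qquad Q=D_x^3+\Lam,\qquad m=2n+1,\quad n\ge0,
\end{equation}
with momenta on the \emph{principal component} $V_Q=\{Q=0\}$. We prove the following.
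\begin{enumerate}
\item \textbf{The conditions that hold (Theorem~\ref{thm:positive}).} For $n=0$ all soliton
conditions hold on $V_Q$, and for every $n$ the 3SC holds there. These are Theorems~I and~II of
\cite{ShiI}. Their proofs were already short, and we include them for completeness.
\item \textbf{Failure of the four-soliton condition (Theorem~\ref{thm:III}).} For all $n\ge1$,
$L$ and $\Lam$, the 4SC fails on $V_Q$. This is Theorem~III of \cite{ShiI}, and it is here that
our proof is new.
\item \textbf{Arbitrary polynomials (Theorem~\ref{thm:general}).} Let $P\ne0$ be even with
$P(0)=0$. If the 4SC holds on a component of $\{P=0\}$ which is not a hyperplane and on which
$P(2\bp)\not\equiv0$, then $P$ has a nonzero quadratic part.
\end{enumerate}

The last two results come from one observation (Lemma~\ref{lem:pairs}). Let $P_d$, of degree
$d$, be the lowest nonzero homogeneous part of $P$. Let two momenta collide with relative
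velocity $\bu$, and the other two with relative velocity $\bv$. The leading terms of $S_4$ then
have a common factor, and what remains is
\[
P_d(\bu+\bv)+P_d(\bu-\bv)-2P_d(\bu)-2P_d(\bv).
\]
For $\bu=\bv$ this equals $(2^d-4)P_d(\bu)$. In \eqref{eq:family} we have $d=2n+2$, so the
theorem comes down to $2^{2n+2}\neq4$.

\subsection{Earlier proofs and related arguments}
The proof in \cite{ShiI} first writes $S_4$ on $V_Q$ as a sign sum built from two bialternants.
For $L\in\operatorname{span}(D_x,\Lam)$ it then obtains an explicit residual by cofactor and
multinomial expansions, and evaluates this residual on a coordinate hyperplane. The remaining
$L$ are handled by specialization \cite[Proposition~3.2 and Section~6]{ShiI}. For $L=D_x$ there
is also a proof from a table of eight numerical summands, one of which dominates
\cite[Remark~6.8]{ShiI}. A dominant summand at one quadruple is used again for the other
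cofactors in \cite[Theorem~D]{ShiII}. Our proof that $S_4\not\equiv0$ uses none of these steps.
It starts from the definition of $S_4$.

Collisions of momenta are an established tool. Setting two momenta equal is the basis of the
inductions of Hirota \cite{Hirota1971} and of Newell and Zeng \cite{NZ}; see
\cite[Lemma~2.2(iii)]{ShiIII} for the general identity. Two arguments of Shi are closest to ours.
In the proof of \cite[Theorem~8.21]{ShiI}, a bound on the number of solitons, all four momenta
in the reduced bialternant sum tend to one point. The leading coefficient is a signed sum of
seven $(2n+2)$-th powers, which is shown to be nonzero by an estimate. In
\cite[Theorem~B]{ShiII} a collision of three momenta in $S_3$ relates $d$ to the multiplicities
of the component and of its dilates. Our contribution is to keep two colliding pairs apart in
the unreduced sum $S_4$. This is what produces the parallelogram law, which we have not found in
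earlier work on the soliton conditions.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the soliton conditions and chooses a curve on $V_Q$.
Section~\ref{sec:positive} proves the conditions that hold. Section~\ref{sec:failure} contains
the new argument; its proof that the 4SC fails can be read directly after
Section~\ref{sec:prelim}. Section~\ref{sec:discussion} describes the scope of the method. No
step relies on a computer.

\section{Preliminaries}\label{sec:prelim}

\subsection{The \texorpdfstring{$N$}{N}-soliton conditions}
Let $P$ be an even polynomial on $\C^s$ with $P(0)=0$, and let $V(P)$ be its zero set. Hirota's
operators act by $P(D)e^{\bp\cdot t}\cdot e^{\bq\cdot t}=P(\bp-\bq)e^{(\bp+\bq)\cdot t}$. Put
\begin{equation}\label{eq:SN}
S_N(\bp_1,\dots,\bp_N):=\sum_{\sg\in\{\pm1\}^N}P\Bigl(\sum_j\sg_j\bp_j\Bigr)
\prod_{i<j}\sg_i\sg_jP(\sg_i\bp_i-\sg_j\bp_j).
\end{equation}
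The \emph{$N$-soliton condition} on an irreducible component $V_0$ of $V(P)$ is the identity
$S_N\equiv0$ on $V_0^N$. We call the first factor of a summand its \emph{central factor}. Since
$P$ is even, the factor belonging to the pair $(i,j)$ is
\begin{equation}\label{eq:pair}
P(\bp_i-\bp_j)\quad\text{if }\sg_i=\sg_j,\qquad\qquad
-P(\bp_i+\bp_j)\quad\text{if }\sg_i=-\sg_j .
\end{equation}
Note that $S_0=P(0)$, $S_1=2P(\bp_1)$ and $S_2$ all vanish for momenta in $V(P)$.

We recall the classical link with solutions \cite{Hirota2004}. Momenta
$\bp_1,\dots,\bp_N\in V(P)$ are \emph{nondegenerate} if $P(\bp_i\pm\bp_j)\neq0$ for $i<j$. For
such momenta and arbitrary phases $\delta_j$, Hirota's ansatz is
\[
f_N=\sum_{E\subseteq\{1,\dots,N\}}\ \prod_{j\in E}e^{\theta_j}
\prod_{\substack{i<j\\ i,j\in E}}A_{ij},\qquad
\theta_j=\bp_j\cdot t+\delta_j,\qquad A_{ij}=-\frac{P(\bp_i-\bp_j)}{P(\bp_i+\bp_j)} .
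\]
The terms of $P(D)f_N\cdot f_N$ are indexed by pairs of subsets $E,E'$. Fix their intersection
$J$ and their symmetric difference $I$, and for $i\in I$ let $\sg_i=1$ if $i\in E$ and
$\sg_i=-1$ otherwise. Up to a nonzero factor depending only on $I$ and $J$, the coefficient of
the term is $P(\sum_{i\in I}\sg_i\bp_i)$ times the product of the $A_{ij}$ over the pairs in $I$
with $\sg_i=\sg_j$. Clearing denominators and using \eqref{eq:pair}, we get
\begin{equation}\label{eq:expansion}
P(D)f_N\cdot f_N=\sum_{I\cap J=\emptyset}c_{I,J}\,S_{|I|}\bigl((\bp_i)_{i\in I}\bigr)
\prod_{i\in I}e^{\theta_i}\prod_{j\in J}e^{2\theta_j},\qquad c_{I,J}\neq0 .
\end{equation}

\subsection{A curve on the principal component}\label{subsec:curve}
Let $P$ be as in \eqref{eq:family}. Choose linear coordinates $(k,\omega,\by)$ on the momentum
space, where $k$ is the $x$-component, $\omega=\Lam(\bp)$ and $\by\in\C^{s-2}$. Then
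\[
P=L\,(k^3+\omega)^m,\qquad L=\beta k+\gamma\omega+M(\by),\qquad
V_Q=\{(k,-k^3,\by)\}\cong\C^{s-1},
\]
with $M$ linear. Take $\by_0=0$ if $(\beta,\gamma)\neq(0,0)$, and otherwise any $\by_0$ with
$M(\by_0)\neq0$. Put
\begin{equation}\label{eq:curve}
\bp(z):=(z,-z^3,z\by_0)\in V_Q,\qquad
\ell(z):=L(\bp(z))=(\beta+M(\by_0))z-\gamma z^3 .
\end{equation}
The polynomial $\ell$ is not constant. Therefore
\begin{equation}\label{eq:values}
\begin{aligned}
P\bigl(\bp(z)\pm\bp(w)\bigr)&=\bigl(\ell(z)\pm\ell(w)\bigr)\bigl(\pm3zw(z\pm w)\bigr)^m,\\
P\bigl(2\bp(z)\bigr)&=2\ell(z)\,(6z^3)^m
\end{aligned}
\end{equation}
are nonzero polynomials. In particular, the nondegenerate data form a dense Zariski-open subset
of the affine space $V_Q^N$.

\section{Hirota integrability for \texorpdfstring{$n=0$}{n=0} and the three-soliton condition for all \texorpdfstring{$n$}{n}}\label{sec:positive}

The proof in this section is Shi's parity argument \cite[Sections~3--5]{ShiI}, written without
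Schur polynomials.

\begin{theorem}[Theorems~I and~II of \cite{ShiI}]\label{thm:positive}
Let $P$ be as in \eqref{eq:family} and let $N\ge3$. If $n=0$ or $N=3$, then $S_N\equiv0$ on
$V_Q^N$.
\end{theorem}

\begin{proof}
For $a=(a_1,\dots,a_N)$ let $\pi_r(a)=\sum_ja_j^r$ and $\Delta(a)=\prod_{i<j}(a_i-a_j)$. Given
$\bp_j\in V_Q$ with $x$-components $k_j$, put $a_j=\sg_jk_j$ and $b_j=\sg_jL(\bp_j)$. The central
factor in \eqref{eq:SN} is $\pi_1(b)(\pi_1(a)^3-\pi_3(a))^m$. As $m$ is odd, the factor of the
pair $(i,j)$ is $(-3k_ik_j)^m(b_i-b_j)(a_i-a_j)^m$. Hence
\begin{equation}\label{eq:FG}
S_N=\prod_{i<j}(-3k_ik_j)^m\ \sum_\sg F(b)\,G(a)^m,\qquad
F:=\pi_1\Delta,\quad G:=(\pi_1^3-\pi_3)\Delta .
\end{equation}
Write $\langle r_1,r_2,r_3\rangle$ for the determinant $\det(a_j^{e_i})$ with exponents
\[
(e_1,\dots,e_N)=(N-1,N-2,\dots,0)+(r_1,r_2,r_3,0,\dots,0),
\]
so that $\Delta=\langle0,0,0\rangle$. By the Leibniz formula, $\pi_r\det(a_j^{e_i})$ is the sum
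of the $N$ determinants obtained by raising one exponent by $r$. Those with a repeated exponent
vanish, and we find
\begin{align*}
\pi_1\Delta&=\langle1,0,0\rangle,&
\pi_1^3\Delta&=\langle3,0,0\rangle+2\langle2,1,0\rangle+\langle1,1,1\rangle,\\
\pi_1^2\Delta&=\langle2,0,0\rangle+\langle1,1,0\rangle,&
\pi_3\Delta&=\langle3,0,0\rangle-\langle2,1,0\rangle+\langle1,1,1\rangle .
\end{align*}
So $F=\langle1,0,0\rangle$ and $G=3\langle2,1,0\rangle$. The monomials of both have the exponents
$0,1,\dots,N-3$, together with $N-2,N$ for $F$ and $N-1,N+1$ for $G$. Their numbers of odd
exponents therefore differ by two.

If $m=1$, it follows that each product of a monomial of $F(b)$ and a monomial of $G(a)$ contains
some $\sg_j$ to an odd power, and so sums to zero in \eqref{eq:FG}. If $N=3$, the exponents of
$G$ are $0,2,4$, so $G(a)^m$ does not depend on $\sg$. Those of $F$ are $0,1,3$, so
$\sum_\sg F(b)=0$.
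\end{proof}

\section{Two colliding pairs and the failure of the four-soliton condition}\label{sec:failure}

\subsection{The parallelogram law}
Let $P\neq0$ be any even polynomial with $P(0)=0$, and let $P_d$ be its nonzero homogeneous part
of lowest degree $d\ge2$. Define
\begin{align*}
K(\bp,\bq)&:=P(2\bp)\,P(2\bq)\,P(\bp+\bq)^2\,P(\bp-\bq)^2,\\
B(\bu,\bv)&:=P_d(\bu+\bv)+P_d(\bu-\bv)-2P_d(\bu)-2P_d(\bv).
\end{align*}
By homogeneity,
\begin{equation}\label{eq:diagonal}
B(\bu,\bu)=(2^d-4)\,P_d(\bu).
\end{equation}

\begin{lemma}[Two colliding pairs]\label{lem:pairs}
Let
\[
\bp_1=\bp+\eps\bu+O(\eps^2),\qquad\bp_2=\bp,\qquad
\bp_3=\bq+\eps\bv+O(\eps^2),\qquad\bp_4=\bq .
\]
Then, as $\eps\to0$,
\begin{equation}\label{eq:pairs}
S_4(\bp_1,\bp_2,\bp_3,\bp_4)=2\,K(\bp,\bq)\,B(\bu,\bv)\,\eps^d+O(\eps^{d+1}).
\end{equation}
\end{lemma}

\begin{proof}
We read off the factors from \eqref{eq:pair}. The four summands with $\sg_1=\sg_2$ and
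$\sg_3=\sg_4$ contain $P(\bp_1-\bp_2)P(\bp_3-\bp_4)=O(\eps^{2d})$ and can be discarded.

In each of the other twelve summands, exactly two of the pairs $(1,3)$, $(1,4)$, $(2,3)$,
$(2,4)$ have equal signs. The product of these four pair factors is therefore always
\[
P(\bp+\bq)^2P(\bp-\bq)^2+O(\eps).
\]
The three remaining factors are as follows, each up to higher powers of $\eps$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccc}
\hline
\sg&\text{summands}&\text{central factor}&\text{pair }(1,2)&\text{pair }(3,4)\\
\hline
\pm(+,-,+,-)&2&\eps^dP_d(\bu+\bv)&-P(2\bp)&-P(2\bq)\\
\pm(+,-,-,+)&2&\eps^dP_d(\bu-\bv)&-P(2\bp)&-P(2\bq)\\
\sg_1=\sg_2,\ \sg_3=-\sg_4&4&P(2\bp)&\eps^dP_d(\bu)&-P(2\bq)\\
\sg_1=-\sg_2,\ \sg_3=\sg_4&4&P(2\bq)&-P(2\bp)&\eps^dP_d(\bv)\\
\hline
\end{array}
\]
Every row contains $\eps^dP(2\bp)P(2\bq)$. Adding the twelve products gives \eqref{eq:pairs}.
\end{proof}

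\subsection{Shi's theorem}
\begin{theorem}[Theorem~III of \cite{ShiI}]\label{thm:III}
Let $P$ be as in \eqref{eq:family} with $n\ge1$. Then $S_4$ does not vanish identically on
$V_Q^4$. Moreover, $f_3$ solves $P(D)f\cdot f=0$ for all nondegenerate triples on $V_Q$ and all
phases, whereas for generic nondegenerate quadruples on $V_Q$ no choice of phases makes $f_4$ a
solution.
\end{theorem}

\begin{proof}
Here $P_d=L\,\omega^m$ and $d=2n+2\ge4$. Take the curve \eqref{eq:curve}. By
Lemma~\ref{lem:pairs}, the coefficient of $\eps^d$ in
$S_4\bigl(\bp(z+\eps),\bp(z),\bp(w+\eps),\bp(w)\bigr)$ is the polynomial
\begin{equation}\label{eq:coefficient}
2\,K\bigl(\bp(z),\bp(w)\bigr)\,B\bigl(\bp'(z),\bp'(w)\bigr)\in\C[z,w].
\end{equation}
The factor $K$ is a nonzero polynomial by \eqref{eq:values}. So is the factor $B$, because by
\eqref{eq:diagonal} its value at $w=z$ is
\[
(2^d-4)\,\ell'(z)\,(-3z^2)^m\not\equiv0 .
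\]
Since $\C[z,w]$ has no zero divisors, \eqref{eq:coefficient} is nonzero. Hence $S_4\not\equiv0$
on $V_Q^4$.

For the statements about solutions, $S_0,\dots,S_3$ vanish on $V_Q$ by
Section~\ref{sec:prelim} and Theorem~\ref{thm:positive}. Thus \eqref{eq:expansion} gives
$P(D)f_3\cdot f_3=0$ and $P(D)f_4\cdot f_4=c\,S_4\,e^{\theta_1+\dots+\theta_4}$ with $c\neq0$.
The nondegenerate quadruples with $S_4\neq0$ form a dense Zariski-open subset of $V_Q^4$.
\end{proof}

\begin{remark}[The G\"urses--Pekcan family]\label{rem:GP}
For $L=D_x$ we have $\ell(z)=z$, and \eqref{eq:coefficient} becomes
\[
-2^{2m+4}\,3^{7m}(zw)^{7m+1}(z^2-w^2)^{2m+2}\bigl[(z^2+w^2)^m-z^{2m}-w^{2m}\bigr].
\]
This vanishes for $m=1$, as Theorem~\ref{thm:positive} requires. For $m=3$ it equals
\[
-2^{10}\,3^{22}(zw)^{24}(z^2-w^2)^8(z^2+w^2).
\]
As a check, \cite[(2.43)]{GP} reads, in the normalization \eqref{eq:SN},
\[
S_4=-96\cdot3^{21}(k_1k_2k_3k_4)^{11}\,(k_1^2+k_2^2+k_3^2+k_4^2)\prod_{i<j}(k_i^2-k_j^2)^2 .
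\]
Substituting $k=(z+\eps,z,w+\eps,w)$ gives the same coefficient of $\eps^4$.
\end{remark}

\subsection{Arbitrary polynomials}
The form of $P$ was used above only to see that the factors in \eqref{eq:coefficient} are
nonzero. The same proof therefore gives a more general statement, which is not needed for
Theorem~\ref{thm:III}.

\begin{theorem}\label{thm:general}
Let $P\neq0$ be an even polynomial on $\C^s$ with $P(0)=0$. Let $V_0$ be an irreducible
component of $V(P)$ which is not an affine hyperplane, and suppose that
$2V_0\not\subseteq V(P)$. If $P$ satisfies the 4SC on $V_0$, then $d=2$.
\end{theorem}

\begin{proof}
The smooth locus $U$ of $V_0$ is a connected complex manifold. Its tangent spaces $T_\bp U$,
viewed as linear hyperplanes in $\C^s$, take infinitely many values. Otherwise they would be
constant by continuity, so a nonzero linear form would be constant on $U$, and $V_0$ would be a
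hyperplane.

This has two consequences. First, $P_d(\bu)\neq0$ for some tangent vector $\bu$, because $P_d$
vanishes on only finitely many hyperplanes. Second, the maps $(\bp,\bq)\mapsto\bp\pm\bq$ from
$U\times U$ to $\C^s$ are submersions wherever $T_\bp U\neq T_\bq U$, so that
$P(\bp\pm\bq)\not\equiv0$. Together with the hypothesis on $2V_0$, this gives $K\not\equiv0$ on
$U\times U$.

Every tangent vector is the velocity of a holomorphic arc in $U$. By Lemma~\ref{lem:pairs}, the
4SC gives $K(\bp,\bq)B(\bu,\bv)\equiv0$ on the connected complex manifold $TU\times TU$. Hence
$B\equiv0$ there, and \eqref{eq:diagonal} gives $2^d=4$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{The source of the obstruction}
The special algebra of the cubic is what makes the 3SC hold for every $n$. The failure of the
4SC has a more general cause: the power $Q^{2n+1}$ removes the quadratic part of $P$. For
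example, let $q$ be any nonlinear odd polynomial in the spatial operators, let $L\ne0$ be linear,
and let $n\ge1$. Then $L(q+D_t)^{2n+1}$ has $d\ge4$, and
$q(2\mathbf k)-2q(\mathbf k)\not\equiv0$. By Theorem~\ref{thm:general}, the 4SC fails on the graph
$\omega=-q(\mathbf k)$.

\subsection*{Limits of the argument}
The hypothesis on $2V_0$ in Theorem~\ref{thm:general} cannot be omitted. The polynomial
$u^2(u^3-4v)(u^3-v)$ has $d=4$ and satisfies all soliton conditions on $V_0=\{v=u^3\}$
\cite[Theorem~9.19]{ShiI}; its factor $u^3-4v$ is the equation of $2V_0$. Also,
Lemma~\ref{lem:pairs} computes a single Taylor coefficient of $S_4$. This proves
Theorem~\ref{thm:III} in full, but it does not locate the exceptional quadruples at which $S_4$
vanishes. For those, and for the resulting bounds on soliton numbers, we refer to the explicit
residual and its applications in \cite[Sections~6 and~8]{ShiI}.

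\end{document}
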